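\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Graphs with bondage number $2\Delta-1$]{Graphs with Bondage Number $2\Delta-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bondage number $b(G)$ counts the fewest edges that must be removed from a
graph $G$ to raise its domination number.  It is always at most $2\Delta-1$,
where $\Delta$ is the maximum degree.  Teschner's conjectured improvement
$b(G)\le\tfrac32\Delta$ was recently refuted by two cubic graphs with bondage
number five.  We show that the elementary bound is sharp in large degree: for
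every $\Delta\ge100$ divisible by four, infinitely many connected
$\Delta$-regular bipartite graphs satisfy
\[
  b(G)=2\Delta-1.
\]
For every other $\Delta\ge100$ we obtain $b(G)\ge2\Delta-5$.  The examples are
path graphs of bipartite graphs of large girth.  Their domination number is
determined by a parity obstruction, and the proof uses no computer search.
\end{abstract}

\maketitle

\section{Introduction}

A vertex set $D$ \emph{dominates} a graph $G$ when each vertex lies in $D$ or is
adjacent to a member of $D$, and the \emph{domination number} $\gamma(G)$ is the
least size of such a set.  The \emph{bondage number} $b(G)$ is the size of a
smallest edge set $F$ with $\gamma(G-F)>\gamma(G)$.  It goes back to Bauer,
Harary, Nieminen, and Suffel~\cite{Bauer} and to Fink, Jacobson, Kinch, and
Roberts~\cite{Fink}, whose degree bound gives
\begin{equation}\label{eq:trivial}
  b(G)\le2\Delta(G)-1 .
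\end{equation}
Hartnell and Rall~\cite{HR} and Teschner~\cite{Teschner96} showed that the
Cartesian product $K_n\mathbin{\square}K_n$, $n\ge3$, has bondage number
$3(n-1)=\tfrac32\Delta$.  This ratio was expected to be the largest possible.

\begin{conjecture}[Teschner~\cite{Teschner95}]\label{conj}
If $G$ has an edge, then $b(G)\le\tfrac32\Delta(G)$.
\end{conjecture}

The inequality holds when $\gamma(G)\le3$~\cite{Teschner95} and for many graphs
on surfaces~\cite{GZ}; see also the survey~\cite{Xu}.  Yavari~\cite{Yavari}
refuted it with a cubic bipartite graph of order $18$ and bondage number $5$, and
Srivastava~\cite{Srivastava} showed that the truncated octahedron, which is cubic
and planar, also has bondage number $5$.  These graphs exceed the conjectured
bound by $\tfrac12$ and have $b/\Delta=\tfrac53$.  We know of no earlier
counterexample with $\Delta\ge4$.

We show that the correct constant is $2$, and that \eqref{eq:trivial} is attained
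for infinitely many $\Delta$.

\begin{theorem}\label{thm:main}
For every integer $\Delta\ge100$ there are infinitely many connected bipartite
graphs $G$ of maximum degree $\Delta$ with
\[
  b(G)=\begin{cases}
    2\Delta-1&\text{if }\Delta\equiv0\pmod4,\\
    2\Delta-3&\text{if }\Delta\text{ is odd},\\
    2\Delta-5&\text{if }\Delta\equiv2\pmod4.
  \end{cases}
\]
In the first case $G$ is regular.  In particular, Conjecture~\ref{conj} fails
for every maximum degree $\Delta\ge100$, and no bound $b(G)\le c\Delta(G)+C$ with
$c<2$ holds for all graphs.
\end{theorem}

Thus the largest bondage number in maximum degree $\Delta\ge100$ is determined
exactly when $4\mid\Delta$, and to within four otherwise.  We do not determine it
exactly for the other residues, and we have not optimized the threshold $100$.

Our graphs are path graphs, in the sense of Broersma and Hoede~\cite{BH}, of
bipartite graphs $Q$ with an odd number of edges.  Parity forces every dominating
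set to exceed a local counting bound by at least one vertex.  This spare vertex
can be spent wherever the deleted edges require it.  We prove this first with $Q$
replaced by a tree, and then transfer the result to $Q$ using girth and
expansion.  The only external tools are two theorems on random graphs, which are
used in Appendix~\ref{app} to produce $Q$.

\section{Preliminaries}

Graphs are simple unless called multigraphs, and they are finite except for the
trees in Section~\ref{sec:bondage}.  We begin with the degree bound behind
\eqref{eq:trivial}.

\begin{lemma}[\cite{Bauer,Fink}]\label{lem:upper}
If $u$ and $v$ are adjacent in $G$, then $b(G)\le d(u)+d(v)-1$.
\end{lemma}

\begin{proof}
Delete all edges at $u$ or $v$.  A dominating set of the resulting graph contains
both vertices, and it still dominates $G$ after $v$ is removed from it.
\end{proof}

Let $Q$ be a graph, whose vertices we call \emph{nodes}.  Write $E(c)$ for the
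set of edges at a node $c$, and $c_e$ for the other end of $e\in E(c)$.  A
\emph{wedge} at $c$ is a two-element subset of $E(c)$, and $c$ is its
\emph{center}.  The \emph{path graph} $P(Q)$ has the wedges as its vertices; two
wedges are adjacent when they have different centers and share an edge.  We call
the edges of $P(Q)$ \emph{links}.  For $e=cc'$, let $K_e$ be the set of links
between the wedges at $c$ containing $e$ and the wedges at $c'$ containing $e$.
The sets $K_e$ are complete bipartite and partition the links.  The wedge
$\{e,f\}$ at $c$ has degree
\begin{equation}\label{eq:degree}
  d(c_e)+d(c_f)-2 .
\end{equation}
If $Q$ is bipartite, then so is $P(Q)$.

Let $D$ be a set of wedges, and let $D_c$ consist of its wedges at $c$.  The node
$c$ \emph{uses} $e$ if some wedge of $D_c$ contains $e$.  Put
\begin{align*}
  U_c&=\{e\in E(c):c_e\text{ does not use }e\},& u_c&=|U_c|,\\
  w_c&=2|D_c|-|\{e:c\text{ uses }e\}|,& \delta_c&=2-u_c+w_c .
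\end{align*}
Thus $w_c\ge0$ counts repeated uses of edges by $c$.  A wedge at $c$ has a
neighbor in $D$ exactly when it is not contained in $U_c$.

\begin{lemma}[Counting identities]\label{lem:count}
Let $Q$ be finite and bipartite with parts $A$ and $B$.  For every set $D$ of
wedges,
\begin{equation}\label{eq:side}
  2\sum_{c\in A}|D_c|=|E(Q)|-\sum_{c\in B}u_c+\sum_{c\in A}w_c,
\end{equation}
and likewise with $A$ and $B$ interchanged.  Moreover,
\begin{equation}\label{eq:total}
  |D|=|E(Q)|-|V(Q)|+\frac12\sum_{c\in V(Q)}\delta_c .
\end{equation}
\end{lemma}

\begin{proof}
Exactly $\sum_{c\in B}u_c$ edges are not used by their end in $A$, which gives
\eqref{eq:side}.  Adding its two versions gives \eqref{eq:total}.
\end{proof}

Given $D$, we call a node $c$
\begin{itemize}
\item \emph{normal} if $u_c=2$, $U_c\in D_c$, and $w_c=0$;
\item \emph{doubled} if $u_c=2$, $U_c\in D_c$, and $w_c=1$;
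\item \emph{triangular} if $u_c=3$, all three wedges contained in $U_c$ lie in
$D_c$, and $w_c=3$.
\end{itemize}
The respective values of $\delta_c$ are $0$, $1$, and $2$, and in each case $c$
uses every edge of $U_c$.  The set $D$ is \emph{admissible} if all nodes are
normal, except possibly for one node that is doubled or triangular.

\section{The graphs and their domination number}\label{sec:graphs}

Fix $\Delta\ge100$ and write $\Delta=2k+r$ according to the following table,
which also prescribes the parity of a large integer $q$.
\[
\begin{array}{c|c|c|c}
\Delta&k&r&q\\\hline
0\bmod4&\Delta/2&0&\text{odd}\\
\text{odd}&(\Delta-1)/2&1&\text{even}\\
2\bmod4&(\Delta-2)/2&2&\text{odd}
\end{array}
\]
In every case $k\ge50$ and $(k+1)q+r$ is odd.  Put $L=1000k^2$.

Consider a $(k+1)$-regular bipartite graph with parts $A,B$ and a proper edge
coloring by $1,\dots,k+1$.  The \emph{color pairs} of a node of $A$ are $\{1,2\}$
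and $\{3,4\}$; those of a node of $B$ are $\{5,6\}$ and $\{7,8\}$.  For each of
its color pairs, a node \emph{contributes} an auxiliary edge joining its two
neighbors along those colors.  The auxiliary edges form $4$-regular multigraphs
$\Lambda_A$ on $A$ and $\Lambda_B$ on $B$.  The following lemma is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:base}
For all sufficiently large $q$ there is such a colored graph $Q_0$ with
$|A|=|B|=q$ and girth greater than $L$ such that, in each of $\Lambda_A$ and
$\Lambda_B$, at least $|X|/4$ edges leave every set $X$ of at most $q/2$ nodes.
\end{lemma}

Fix $a_0\in A$.  Add $r$ uncolored edges at $a_0$, one at a time, each going to a
node of $B$ whose current distance from $a_0$ exceeds $L$.  This is possible for
large $q$ because the degrees are bounded.  The resulting bipartite graph $Q$ has
girth greater than $L$, degrees between $k+1$ and $k+3$, and an odd number of
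edges.  Define
\[
  G=P(Q).
\]

\begin{proposition}\label{prop:structure}
The graph $G$ is connected and bipartite, has maximum degree $\Delta$, and has
two adjacent vertices of degree $2k$.  If $r=0$, it is regular.
\end{proposition}

\begin{proof}
The expansion property makes $\Lambda_B$ connected, so $Q$ is connected.  Two
wedges at one node that share an edge have a common neighbor.  Hence all wedges
at a node lie in one component of $G$, and the connectivity of $Q$ gives that of
$G$.

In each part of $Q$, the degrees exceed $k+1$ by a total of $r$.  By
\eqref{eq:degree}, every wedge has degree at most $2k+r$, with equality when one
of $c_e,c_f$ is $a_0$.  If $r=0$, all degrees equal $2k$.  Finally, a path on
four nodes of degree $k+1$ contains two adjacent wedges of degree $2k$.
\end{proof}

\begin{proposition}\label{prop:gamma}
We have $\gamma(G)\ge|E(Q)|-|V(Q)|+1$.
\end{proposition}

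\begin{proof}
Let $D$ dominate $G$.  Then $D_c$ contains every wedge contained in $U_c$.  If
$u_c\ge3$, each edge of $U_c$ therefore lies in at least $u_c-1$ wedges of $D_c$,
so $w_c\ge u_c(u_c-2)$ and $\delta_c\ge(u_c-1)(u_c-2)>0$.  If $u_c\le1$, then
$\delta_c>0$ as well, and if $u_c=2$, then $\delta_c=w_c$.  Thus $\delta_c\ge0$,
with equality only when $u_c=2$ and $w_c=0$.

If equality held at every node, \eqref{eq:side} would make $|E(Q)|$ even.  Hence
$\sum_c\delta_c>0$, and \eqref{eq:total} gives the claim.
\end{proof}

We shall see in Proposition~\ref{prop:lower} that this bound is exact.

\section{The bondage number}\label{sec:bondage}

The upper bound follows at once from Lemma~\ref{lem:upper} and
Proposition~\ref{prop:structure}.

\begin{proposition}\label{prop:upper}
We have $b(G)\le4k-1$.
\end{proposition}

For the lower bound we first work in a tree.

\subsection{Branches of a tree}

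In this subsection and the next, $T$ is an infinite tree in which every node has
finite degree at least $k+1$, and $F$ is a finite set of links of $P(T)$, called
\emph{deleted}.  Domination refers to $P(T)-F$.  Put $\varphi(e)=|F\cap K_e|$.  A
wedge is \emph{clean} if it is incident with no deleted link, and \emph{clean at
$e$} if it is incident with no link of $F\cap K_e$.  We say that $e\in E(c)$ is
\emph{supplied} to $c$ if some wedge of $D_{c_e}$ contains $e$ and is clean at
$e$.  In that case every wedge at $c$ containing $e$ is dominated.

For $e\in E(c)$, the \emph{branch} $(c,e)$ is the component of $T-e$ containing
$c_e$.  Its \emph{weight} $\omega(c,e)$ is $\varphi(e)$ plus the sum of $\varphi$
over the edges of that component.  Its \emph{subbranches} are the branches
$(c_e,h)$ with $h\ne e$; there are at least $k$ of them.

Suppose that $D_c$ is given.  A \emph{completion} of $(c,e)$ is a choice of the
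wedges of $D$ at all nodes of the branch that makes these nodes normal and makes
every wedge at them dominated.  It is \emph{closed} if $c_e$ does not use $e$,
and \emph{supplying} if $e$ is supplied to $c$.  Let $p$ be a wedge at $c$
containing $e$.  The branch \emph{accepts} $p$ if it has a closed completion for
$D_c=\{p\}$, and otherwise it \emph{rejects} $p$.  A closed completion for
$\{p\}$ also serves for every $D_c$ containing $p$.

\begin{lemma}\label{lem:light}
Let $\omega=\omega(c,e)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\omega\le k-1$ and $c$ does not use $e$, then $(c,e)$ has a supplying
completion.
\item If $\omega\le k-2$, then $(c,e)$ accepts every wedge at $c$ containing $e$.
\item If $\omega\le k-3$ and $c$ uses $e$, then $(c,e)$ has a supplying
completion.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c'=c_e$.  Call $h\in E(c')\setminus\{e\}$ \emph{free} if $\omega(c',h)=0$
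and $\{e,h\}$ is clean at $e$.  Each link counted by $\omega$ prevents at most
one edge from being free, so there are at least $k-\omega$ free edges
$h_1,h_2,\dots$.  In the three cases, respectively, let $D_{c'}$ be
\[
  \bigl\{\{e,h_1\}\bigr\},\qquad
  \bigl\{\{h_1,h_2\}\bigr\},\qquad
  \bigl\{\{h_1,h_2\},\{e,h_3\}\bigr\}.
\]
Repeat the construction in each subbranch.  Use rule (ii) through $h_1$, and
also through $h_2$ in the last two cases.  Use rule (iii) through $h_3$ in the
last case, and rule (i) in all remaining subbranches.  The hypotheses hold again
each time, so this recursion defines $D$ throughout the branch.

It suffices to check the outcome at $c'$.  We have $U_{c'}=\{e,h_1\}$ in case (i)
and $U_{c'}=\{h_1,h_2\}$ otherwise, so $c'$ is normal.  Every edge at $c'$ outside
$U_{c'}\cup\{e\}$ is supplied to $c'$.  Apart from $U_{c'}\in D$, this leaves only
the wedges $\{e,h_1\}$ and $\{e,h_2\}$ in cases (ii) and (iii).  They are clean at
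$e$, so $D_c$ dominates them.  The completion is closed in case (ii) and
supplying in the other two cases.
\end{proof}

\begin{lemma}\label{lem:close}
Let $c'=c_e$, and let $g,h\in E(c')\setminus\{e\}$ be distinct.  Suppose that
$D_c$ dominates $\{e,g\}$ and $\{e,h\}$, that $(c',g)$ and $(c',h)$ accept
$\{g,h\}$, and that all other subbranches of $(c,e)$ have weight at most $k-1$.
Then $(c,e)$ has a closed completion.
\end{lemma}

\begin{proof}
Put $D_{c'}=\{\{g,h\}\}$.  Take closed completions through $g$ and $h$, and apply
Lemma~\ref{lem:light}(i) to the other subbranches.  Since $c$ uses $e$, we have
$U_{c'}=\{g,h\}$.  Every wedge at $c'$ other than $\{g,h\}$, $\{e,g\}$, and
$\{e,h\}$ contains a supplied edge.
\end{proof}

For a fixed branch $(c,e)$ and a wedge $p$ at $c$ containing $e$, let
\[
  X(p)=\{h\in E(c_e)\setminus\{e\}:\text{the link from $p$ to $\{e,h\}$ is deleted}\}.
\]
Note that $\sum_p|X(p)|=\varphi(e)$.

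\begin{lemma}\label{lem:medium}
A branch of weight $\omega\le2k-2$ rejects at most $\max\{1,\omega-k\}$ wedges.
\end{lemma}

\begin{proof}
Let the branch be $(c,e)$, and put $c'=c_e$.  We use induction on the number of
branches of weight at least $k$ nested inside it, which is finite.

Suppose first that all subbranches have weight at most $k-1$, and let $s\le2$ of
them have weight exactly $k-1$.  By Lemmas~\ref{lem:light}(ii)
and~\ref{lem:close}, a wedge $p$ is accepted if two edges at $c'$ outside
$X(p)\cup\{e\}$ lead to subbranches of weight at most $k-2$.  So a rejected wedge
has $|X(p)|\ge k-1-s$, while $\varphi(e)\le\omega-s(k-1)$.  If $s=2$, no wedge is
rejected, and if $s=1$, at most one is.  If $s=0$, at most one is rejected unless
$\omega=2k-2$, in which case at most $2\le\omega-k$ are.

Now let a subbranch $(c',j)$ have weight $\omega'\ge k$.  The other subbranches
have weight at most $k-2$, and $\varphi(e)\le\omega-\omega'$.  By
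Lemma~\ref{lem:close}, a wedge $p$ is accepted if $j\notin X(p)$ and $(c',j)$
accepts $\{j,g\}$ for some $g\notin X(p)\cup\{e,j\}$.  By induction, such a $g$
exists unless
\begin{equation}\label{eq:fail}
  |X(p)|+\max\{1,\omega'-k\}\ge k-1 .
\end{equation}
If no $p$ satisfies \eqref{eq:fail}, every rejected wedge has $j\in X(p)$, and
there are at most $\varphi(e)\le\omega-k$ such wedges.  If some $p$ satisfies
\eqref{eq:fail}, then $|X(p)|\le2k-2-\omega'$ forces $\omega'=k$ and
$|X(p)|=\varphi(e)=k-2$.  Every other wedge $p'$ then has $X(p')=\varnothing$ and
is accepted.
\end{proof}

\subsection{Domination in the path graph of a tree}

The next lemma allows one prescribed wedge to lose all of its links.

\begin{lemma}\label{lem:triangle}
Suppose that $|F|\le2k-2$, and let $v=\{y,z\}$ be a wedge at $c$.  There is an
admissible set $D$ such that $c$ is triangular, $v\subseteq U_c$, and
$D\setminus\{v\}$ dominates every wedge other than $v$.
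\end{lemma}

\begin{proof}
We shall choose $x\in E(c)\setminus\{y,z\}$ and let $D_c$ consist of the three
wedges in $\{x,y,z\}$, together with one further disjoint wedge in the last case
below.  It suffices to find closed completions through $x,y,z$ that do not rely
on $v$, and supplying completions of all other branches at $c$.

\smallskip\noindent
\emph{Case 1: $\omega(c,t)\le k-1$ for all $t\in E(c)\setminus\{y,z\}$.}
The branches $(c,y)$ and $(c,z)$ together reject at most $k-2$ wedges.  Indeed,
if one has weight greater than $k$, it rejects at most $k-2$ wedges and the other
rejects none; otherwise each rejects at most one.  Among the at least $k-1$
choices for $x$, take one such that $(c,y)$ accepts $\{x,y\}$ and $(c,z)$ accepts
$\{x,z\}$.  By Lemma~\ref{lem:medium}, $(c,x)$ accepts at least one of these two
wedges.  Lemma~\ref{lem:light}(i) completes the remaining branches.

\smallskip\noindent
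\emph{Case 2: $\omega(c,t)\ge k$ for some $t\in E(c)\setminus\{y,z\}$.}
All other branches at $c$ have weight at most $k-2$.  Unless stated otherwise,
we complete them by parts (i) and (ii) of Lemma~\ref{lem:light}.  It remains to
treat $(c,t)$.  Put $c'=c_t$, $X_y=X(\{t,y\})$, and $X_z=X(\{t,z\})$.

Suppose first that all subbranches of $(c,t)$ have weight at most $k-1$, with
equality for $s$ of them.  Let $X=X_y\cap X_z$.  If two edges at $c'$ outside
$X\cup\{t\}$ lead to subbranches of weight at most $k-2$, take $x=t$ and apply
Lemma~\ref{lem:close}.  Otherwise $|X|\ge k-1-s$, and
\[
  2k-2\ge|F|\ge2|X|+s(k-1)\ge2k-2+s(k-3).
\]
Hence $s=0$, $|X|=k-1$, and $F$ consists of the links from $\{t,y\}$ and
$\{t,z\}$ to the wedges $\{t,h\}$ with $h\in X$.  Take $x\ne t$, choose
$h\in E(c')\setminus(X\cup\{t\})$, and put $D_{c'}=\{\{t,h\}\}$.  Apply
Lemma~\ref{lem:light}(ii) through $h$ and Lemma~\ref{lem:light}(i) to the other
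subbranches.  Since $\{t,h\}$ is clean, this is a supplying completion of
$(c,t)$.

Suppose next that a subbranch $(c',j)$ has weight at least $k$.  Then
$\varphi(t)\le k-2$, and the other subbranches have weight at most $k-2$.  By
Lemma~\ref{lem:medium}, $(c',j)$ rejects at most $k-2$ wedges, so it accepts
$\{j,g\}$ for some $g\notin\{t,j\}$.  If $X_y$ or $X_z$ is empty, take $x=t$ and
apply Lemma~\ref{lem:close}.

We may therefore assume that $X_y$ and $X_z$ are both nonempty, so that
$\varphi(t)\ge2$.  Now $\omega(c',j)\le2k-4$, while all other subbranches of
$(c,t)$ and all other branches at $c$ have weight at most $k-4$.  Make the
following choices in order.
\begin{itemize}
\item Choose $f\in E(c)\setminus\{t,y,z\}$ with $\{t,f\}$ clean at $t$.  There
are at least $k-2$ options, and at most $\varphi(t)-2\le k-4$ fail.
\item Choose $h\in E(c')\setminus\{t,j\}$ with $\{t,h\}$ clean at $t$.  There are
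at least $k-1$ options, and at most $\varphi(t)\le k-2$ fail.
\item Choose $g\in E(c')\setminus\{t,j,h\}$ such that $(c',j)$ accepts $\{j,g\}$.
There are at least $k-2$ options, and at most $k-4$ fail by
Lemma~\ref{lem:medium}.
\end{itemize}
Take $x\notin\{t,y,z,f\}$, add $\{t,f\}$ to $D_c$, and put
$D_{c'}=\{\{j,g\},\{t,h\}\}$.  Use closed completions of $(c',j)$ and $(c',g)$,
apply Lemma~\ref{lem:light}(iii) to $(c,f)$ and $(c',h)$, and apply
Lemma~\ref{lem:light}(i) to the remaining subbranches of $(c,t)$.  Then
$U_{c'}=\{j,g\}$, and every other edge at $c'$, including $t$, is supplied to
$c'$.  Also $t$ is supplied to $c$, as required.
\end{proof}

\begin{proposition}\label{prop:tree}
If $|F|\le4k-2$, then $P(T)-F$ has an admissible dominating set.
\end{proposition}

\begin{proof}
\emph{Case 1: some wedge $v$ has no clean neighbor in $P(T)$.}
Let $Z$ consist of $v$ and its neighbors in $P(T)-F$, and let $F_1$ be the set of
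deleted links incident with $Z$.  Each neighbor $p$ of $v$ in $P(T)$ is incident
with a link of $F_1$: either $pv$ is deleted, or $p$ lies in $Z$ and is not
clean.  There are at least $2k$ such neighbors and they are pairwise nonadjacent,
so $|F_1|\ge2k$.

Apply Lemma~\ref{lem:triangle} to $v$ and $F\setminus F_1$.  The resulting set $D$
contains $v$ but no neighbor of $v$, since $v\subseteq U_c$ for the center $c$ of
$v$.  Thus $D\setminus\{v\}$ is disjoint from $Z$, and the links by which it
dominates the wedges outside $Z$ do not belong to $F_1$.  As $v$ dominates $Z$,
the set $D$ dominates $P(T)-F$.

\smallskip\noindent
\emph{Case 2: every wedge has a clean neighbor.}
Then the following holds at every node $c$:
\begin{equation}\label{eq:one}
  \text{all but at most one $e\in E(c)$ lie in a clean wedge at $c_e$.}
\end{equation}
Indeed, two exceptions would form a wedge with no clean neighbor.

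Let $R$ be a minimal nonempty finite subtree such that $\omega(c,e)\le k-3$
whenever $c\in V(R)$ and $e\in E(c)\setminus E(R)$.  Such a subtree exists because
$F$ is finite.  Call the nodes and edges of $R$, and the wedges formed by two of
its edges, \emph{core}.  A \emph{slot} is a pair $(c,e)$ with $e$ a core edge at
$c$.  Minimality gives $\omega(c,e)\ge k-2$ for every slot.  Since
$5(k-2)>4k-2$, each node has at most four core edges.

A \emph{candidate} for the slot $(c,e)$ is a wedge $\{e,h\}$ at $c_e$ with $h$
not core; there are at least $k-3$ of them.  A candidate is \emph{safe} if no
deleted link joins it to a core wedge at $c$.  The slot is \emph{blocked} if it
has fewer than eight safe candidates.  For a blocked slot, at least $k-10$
deleted links of $K_e$ join a core wedge at $c$ to a noncore wedge at $c_e$, and
these sets of links are disjoint for different slots.  Since $5(k-10)>4k-2$, at
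most four slots are blocked.

We now select, for every slot $(c,e)$, a wedge $p(c,e)$ at $c_e$ containing $e$.
At each node $c$ that has a blocked slot, declare one blocked slot
\emph{exceptional}.  By \eqref{eq:one}, this can be done so that $p(c,e)$ may be
chosen clean for every other blocked slot $(c,e)$.  Make these choices, and call
the chosen wedges \emph{special}.  If two special wedges have the same center,
they come from slots at two different nodes, each of which has at least two
blocked slots.  In that event there are no other special wedges.

Treat the remaining slots $(c,e)$ one at a time.  If a special wedge at $c_e$
contains $e$, take it as $p(c,e)$.  Otherwise take eight candidates, all safe if
the slot is not blocked.  At most three wedges have already been selected at
$c_e$; none contains $e$, and each contains at most one noncore edge.  So at
least five of the eight candidates are disjoint from all of them.  One of these
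is incident with at most $\varphi(e)/5$ links of $F\cap K_e$, and we take it as
$p(c,e)$.  The selection has three properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The wedge $p(c,e)$ is incident with at most $\varphi(e)/5$ links of
$F\cap K_e$.
\item Unless $(c,e)$ is exceptional, $p(c,e)$ dominates every core wedge at $c$
containing $e$.
\item Distinct selected wedges with the same center are disjoint, except for at
most one pair in the whole of $R$, which shares one edge.
\end{enumerate}

A core node $c$ has at least $k-3$ noncore edges, of which at most four lie in
selected wedges at $c$.  By (a), at most $(4k-2)/5$ edges $f\in E(c)$ have the
property that the link from $\{e,f\}$ to $p(c,e)$ is deleted for some slot
$(c,e)$.  Since
\[
  k-7-\frac{4k-2}5=\frac{k-33}5\ge2,
\]
we can choose two noncore edges $f_1,f_2$ at $c$ of neither kind.  Let $D_c$
consist of $\{f_1,f_2\}$ and the selected wedges at $c$.  By
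Lemma~\ref{lem:light}, we can give the branches $(c,f_1)$ and $(c,f_2)$ closed
completions, and all other branches through noncore edges at $c$ supplying
completions.

Each core edge is used by both ends, so $U_c=\{f_1,f_2\}$.  By (c), all nodes are
normal except for at most one doubled node.  It remains to check domination at a
core node $c$.  A wedge containing a noncore edge other than $f_1,f_2$ contains a
supplied edge.  The wedge $\{f_1,f_2\}$ lies in $D$.  A wedge $\{e,f_i\}$ with $e$
core is dominated by $p(c,e)$, by the choice of $f_i$.  A core wedge is dominated
by (b), because at most one slot at $c$ is exceptional.
\end{proof}

\subsection{The lower bound}

We return to the graphs $Q$ and $G$ of Section~\ref{sec:graphs}.

\begin{proposition}\label{prop:lower}
For every set $F$ of $4k-2$ links of $G$,
\[
  \gamma(G-F)\le|E(Q)|-|V(Q)|+1.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: enclosing $F$ in a forest.}
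Let $S$ initially consist of the ends of all edges $e$ with
$F\cap K_e\ne\varnothing$, so that $|S|\le8k$.  As long as $Q$ has a path of
length $2$, $3$, or $4$ with both ends in $S$ and its interior outside $S$, add
that interior to $S$.  During the first $8k$ steps we have $|S|\le32k<L$.  Hence
$Q[S]$ remains a forest, and each step lowers its number of components.  The
process therefore stops with $|S|\le32k$ and with $Q[S]$ a forest.

Let $S^+$ consist of $S$ and all its neighbors, so that $|S^+|\le32k(k+4)$.  Then
\begin{equation}\label{eq:closed}
  \text{each node outside $S$ has at most one neighbor in $S^+$},
\end{equation}
since two such neighbors would give either another path to add or a $4$-cycle.

Attach each edge leaving $S$ to its own new node.  Every component of $Q[S]$ has
such an edge, so by adding edges between new nodes, and further new nodes, we
can extend this forest to a tree $T$ in which all degrees are finite and at least
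$k+1$, and the nodes of $S$ have the same incident edges as in $Q$.  We may regard
$F$ as a set of links of $P(T)$.  Take the set given by
Proposition~\ref{prop:tree}, and retain its sets $D_c$ and $U_c$ for $c\in S$.

\smallskip\noindent
\emph{Step 2: the auxiliary graphs remain connected.}
Let $\Lambda'_B$ be the multigraph on $B\setminus S$ formed by the auxiliary edges
contributed by $A\setminus S^+$.  By \eqref{eq:closed}, its minimum degree is at
least three, so each component contains a cycle.  A cycle of length $\ell$ in
$\Lambda_B$ gives a closed trail of length $2\ell$ in $Q$.  Thus every component
has more than $L/2$ nodes.

If $\Lambda'_B$ were disconnected, its smallest component would have at most
$q/2$ nodes.  By Lemma~\ref{lem:base}, more than $L/8$ edges of $\Lambda_B$ would
leave that component.  All of them would be contributed by $S^+$, which is
impossible because
\[
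  2|S^+|\le64k(k+4)<L/8.
\]
So $\Lambda'_B$ is connected, and so is the analogous multigraph $\Lambda'_A$.

\smallskip\noindent
\emph{Step 3: extending $D$.}
We first prescribe a two-element set $U_c\subseteq E(c)$ for every $c\notin S$.
If $c\notin S^+$, take one edge from each of the two color pairs of $c$.  If
$c\in S^+\setminus S$, let $e$ be its unique edge to $S$, and put $e$ in $U_c$
exactly when $c_e$ does not use $e$.  Then fill $U_c$ with other edges whose
colors lie in the color pairs of $c$.  For $c\notin S$, put
\[
  W_c=\{e\in E(c):e\notin U_{c_e}\}.
\]
We have $U_c\subseteq W_c$.  For an edge with both ends outside $S$, this holds
because $A$ and $B$ have disjoint color pairs.  For an edge going to $S$, it holds
because every $c'\in S$ uses all edges of $U_{c'}$.

A node of $A\setminus S^+$ may switch its choice within either color pair.  Such
a switch changes the parity of $|W_c|$ at exactly the two ends of the
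corresponding edge of $\Lambda'_B$.  Switching along a path changes only the
parities at its ends.  By Step~2, we can therefore arrange that $|W_c|$ is odd for
at most one $c\in B\setminus S$.  Independently, we can do the same in
$A\setminus S$.

For $c\notin S$, let $D_c$ consist of the wedge $U_c$ and a partition of
$W_c\setminus U_c$ into wedges; if one edge is left over, pair it with an edge of
$U_c$.  Then $c$ uses exactly the edges of $W_c$.  Consequently, at every node of
$Q$, the prescribed set $U_c$ is the one determined by $D$.  Every node outside
$S$ is normal, except for at most one doubled node in each part.

The set $D$ dominates $G-F$.  A wedge at $c\notin S$ either equals $U_c$ or
contains an edge $e$ used by $c_e$, and no link of $K_e$ is deleted.  A wedge at
$c\in S$ that is not in $D$ was dominated in $P(T)-F$ through some $K_e$.  If
$c_e\in S$, the same link is available in $G-F$.  If $c_e\notin S$, then
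$e\notin U_c$, so $c_e$ uses $e$ in $Q$, and again no link of $K_e$ is deleted.

\smallskip\noindent
\emph{Step 4: counting.}
By \eqref{eq:total}, the sum $\sum_c\delta_c$ is even, and it suffices to show
that it is at most two.  If no node is triangular, there are at most three
doubled nodes.  The sum is then at most three, and hence at most two.

Otherwise one node of $S$ is triangular and the rest of $S$ is normal.  By
symmetry, assume that the triangular node lies in $A$.  Let
$\varepsilon_A,\varepsilon_B\in\{0,1\}$ count the doubled nodes in the two parts.
The two versions of \eqref{eq:side} show that
\[
  |E(Q)|-2q+3+\varepsilon_A
  \qquad\text{and}\qquad
  |E(Q)|-(2q+1)+\varepsilon_B
\]
are even.  Since $|E(Q)|$ is odd, $\varepsilon_A=\varepsilon_B=0$, and so
$\sum_c\delta_c=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Deleting edges never lowers the domination number, and any set of at most $4k-2$
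links is contained in a set of exactly $4k-2$ links.
Propositions~\ref{prop:gamma} and~\ref{prop:lower} therefore give
\[
  \gamma(G-F)=\gamma(G)=|E(Q)|-|V(Q)|+1
  \qquad\text{whenever }|F|\le4k-2 .
\]
Together with Proposition~\ref{prop:upper}, this yields
\[
  b(G)=4k-1=2\Delta-1-2r.
\]
The structural assertions are in Proposition~\ref{prop:structure}.  Letting $q$
grow through integers of the prescribed parity gives infinitely many graphs.
\end{proof}

\appendix

\section{Existence of the base graphs}\label{app}

We use two published results.

\begin{enumerate}[label=\textup{(\Roman*)}]
\item Fix $m\ge3$, and take the union of $m$ independent uniformly random perfect
matchings between two sets of size $q$.  As $q\to\infty$, the numbers of cycles
of lengths $2,\dots,L$ converge jointly to independent Poisson variables with
finite means, the means for odd lengths being zero.  This is the short-cycle
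lemma of Greenhill, Janson, and Ruci\'nski~\cite[Section~5]{GJR} for random lifts
of the multigraph with two vertices and $m$ parallel edges.
\item Let $\sigma_1,\sigma_2$ be independent uniformly random permutations of a
set of size $q$, and form the $4$-regular multigraph with edges
$\{i,\sigma_1(i)\}$ and $\{i,\sigma_2(i)\}$.  For every $\varepsilon>0$, its second
largest adjacency eigenvalue is at most $2\sqrt3+\varepsilon$ with probability
tending to one.  This is the degree-four case of Friedman's
theorem~\cite{Friedman}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Choose independent uniformly random bijections $\pi_1,\dots,\pi_{k+1}$ from $A$ to
$B$, and join each $a\in A$ to $\pi_i(a)$ by an edge of color $i$.  By (I), the
probability that the result is simple and has girth greater than $L$ tends to a
positive limit.

The multigraph $\Lambda_B$ is formed from the independent uniform permutations
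$\pi_2\pi_1^{-1}$ and $\pi_4\pi_3^{-1}$, and $\Lambda_A$ is formed from
$\pi_6^{-1}\pi_5$ and $\pi_8^{-1}\pi_7$.  Since $2\sqrt3<\tfrac72$, (II) shows that,
with probability tending to one, both have second eigenvalue
$\lambda_2\le\tfrac72$.  For every large $q$, some outcome therefore has both the
girth property and the eigenvalue bounds.  By the Rayleigh quotient for the
Laplacian, the number of edges leaving a set $X$ with $|X|\le q/2$ is then at least
\[
  (4-\lambda_2)\frac{|X|(q-|X|)}q\ge\frac{|X|}4 .\qedhere
\]
\end{proof}

\end{document}
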